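\documentclass[11pt]{article}
\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{problem}{Problem}
\newtheorem{definition}[problem]{Definition}
\theoremstyle{definition}
\newtheorem{openquestion}[problem]{Open Question}

\DeclareMathOperator{\lcm}{lcm}
\DeclareMathOperator{\ch}{ch}
\renewcommand{\O}{\mathcal{O}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\gadget}[1]{\medskip\noindent\textbf{$\bullet$ #1.}\\}

\title{Tight bounds for existential length universality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider the least integer $\ell$ such that a given NFA or regular expression accepts all words of length $\ell$, and the problem of deciding whether such an $\ell$ exists.
For NFAs with $n$ states, the largest possible value of $\log\ell$ was known to lie between $\Omega(2^{n/11})$ and $\O(n^{1/2}2^{n/2})$.
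We prove that it is $\Theta(n^{1/4}2^{n/2})$ for every alphabet with at least two letters.
If the alphabet is unrestricted, it is asymptotic to $(2/\pi)^{1/4}\sqrt{\log 2}\;n^{1/4}2^{n/2}$.
For binary regular expressions of size $n$, the largest value of $\log\ell$ is $2^{n/4+o(n)}$, and the decision problem is NEXPTIME-complete, even for star height one.
This answers a question of Gawrychowski, Lange, Rampersad, Shallit, and Szyku{\l}a.
\end{abstract}

\section{Introduction}

A language over $\Sigma$ may be far from $\Sigma^*$ and still contain all words of one particular length.
Gawrychowski, Lange, Rampersad, Shallit, and Szyku{\l}a~\cite{GLRSS} asked how hard it is to detect such a length, and how late the first one can occur.

\begin{problem}[Existential length universality]\label{pbm:elu}
The input is an automaton or a regular expression $M$ over $\Sigma$.
Decide whether $\Sigma^\ell\subseteq L(M)$ for some $\ell\ge0$.
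\end{problem}

\begin{definition}
A length $\ell$ is \emph{universal} for $M$ if $\Sigma^\ell\subseteq L(M)$.
The least such $\ell$, if there is one, is the \emph{minimal universality length} of $M$.
\end{definition}

Our NFAs have one initial state and no $\varepsilon$-transitions.
The \emph{size} of a regular expression (RE) is the number of occurrences of letters in it.
Logarithms without a subscript are natural.

\subsection{Motivation}

The case of a DFA was settled in~\cite{GLRSS}.
There, Problem~\ref{pbm:elu} is NP-complete, and the largest minimal universality length for $n$ states is
\begin{equation}\label{eq:dfa}
e^{(1+o(1))\sqrt{n\log n}}.
\end{equation}
The main result of~\cite{GLRSS} is that for NFAs the problem is NEXPTIME-complete, also over two letters, and that the minimal universality length can be doubly exponential.

Two gaps remained.
First, the bounds for NFAs differ in the top exponent.
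The examples in~\cite{GLRSS} use $15$ letters and reach $\exp(\Omega(2^{n/11}))$, whereas determinization and~\eqref{eq:dfa} give the upper bound $\exp(\O(n^{1/2}2^{n/2}))$.
Second, for regular expressions the problem was only placed between PSPACE and NEXPTIME, and the best examples were singly exponential.
The complexity and the extremal length for regular expressions were posed there as an open question.
We know of no later progress on either gap.

\subsection{Contribution}

In Section~\ref{sec:nfa}, we determine the exact asymptotics of the logarithm of the extremal length for NFAs over arbitrary alphabets.
Such an NFA turns out to be worth a DFA with $\binom{n}{\lfloor n/2\rfloor}$ states, so the bound obtained by determinization is not tight.

In Section~\ref{sec:binary}, we show that two letters suffice to attain this logarithm up to a constant factor.
This is the most involved construction, because we can afford to waste only a bounded number of states.

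In Section~\ref{sec:re}, we turn to regular expressions.
We extend the NEXPTIME-hardness theorem of~\cite{GLRSS} to them by a short reduction from NFAs.
A separate construction gives the optimal constant in the top exponent; the matching upper bound comes from a determinization theorem of Martynova and Okhotin~\cite{MO}.
Table~\ref{tab:summary} compares the old and the new results.

\begin{table}[htb]\centering\small\renewcommand{\arraystretch}{1.3}
\caption{The largest value of $\log\ell$, where $\ell$ is the minimal universality length, and the complexity for regular expressions.}\label{tab:summary}
\begin{tabular}{|l|c|c|}\hline
 & \textbf{Known from \cite{GLRSS}} & \textbf{This paper}\\\hline
NFA, any alphabet & $\Omega(2^{n/11})$, $\O(n^{1/2}2^{n/2})$ & $\sim(2/\pi)^{1/4}\sqrt{\log2}\;n^{1/4}2^{n/2}$\\\hline
NFA, binary & $2^{\Omega(n)}$, $\O(n^{1/2}2^{n/2})$ & $\Theta(n^{1/4}2^{n/2})$\\\hline
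RE, binary & $\Omega(n)$, $\O(n^{1/2}2^{n/2})$ & $2^{n/4+o(n)}$\\\hline
Problem~\ref{pbm:elu} for REs & PSPACE-hard, in NEXPTIME & NEXPTIME-complete\\\hline
\end{tabular}
\end{table}

Several of our tools have precedents.
Choosing one of many cycles, and sending illegal computations to an accepting sink, are taken from~\cite{GLRSS}.
Fleischer and Kufleitner~\cite{FK} built long chains in transformation semigroups by running through the $n/2$-element subsets of the states.
They did this with one letter per subset, and also over a fixed alphabet with rotating tapes, at the cost of a polynomial factor.
Our two NFA constructions start from the same two ideas.
Computing with a fixed number of ones goes back to conservative logic~\cite{FT}, and catching one-sided errors by a final count is familiar from lossy counter machines~\cite{Schnoebelen}.
Describing incorrect computations by a regular expression is the method of Meyer and Stockmeyer~\cite{MS}.

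\section{The case where $M$ is an NFA over an arbitrary alphabet}\label{sec:nfa}

Let $g(W)$ be the largest least common multiple of positive integers whose sum is at most $W$.
Landau~\cite{Landau} proved that $\log g(W)\sim\sqrt{W\log W}$.
The upper bound rests on a property of periodic sets of integers.

\begin{lemma}\label{lem:periodic}
Let $\mathcal F$ be a family of at most $V$ periodic subsets of $\Z$ that is closed under translation.
Suppose that every antichain in $(\mathcal F,\subseteq)$ has at most $W$ members.
Then the least common period $D$ of the members of $\mathcal F$ satisfies
$$\log D\le\log g(W)+2V^{1/3}\log V.$$
\end{lemma}
\begin{proof}
Split $\mathcal F$ into orbits under translation.
The size of an orbit is the least period of its members, so $D$ is the least common multiple of the orbit sizes.
The powers of primes $p\le V^{1/3}$ contribute at most $V^{1/3}\log V$ to $\log D$.
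So do the orbits of size greater than $V^{2/3}$, since there are fewer than $V^{1/3}$ of them.
Let $\Pi$ be the set of primes $p>V^{1/3}$ that divide the size of one of the remaining orbits.
Such a size has the form $pd_p$ with $d_p<V^{1/3}$.
Hence
$$\log D\le2V^{1/3}\log V+\sum_{p\in\Pi}\log p,$$
and it suffices to prove that $\sum_{p\in\Pi}p\le W$.

For each $p\in\Pi$, choose $A_p\in\mathcal F$ with such a least period $pd_p$, and put $d=\prod_{p\in\Pi}d_p$.
No prime from $\Pi$ divides $d$, so $d$ is not a period of $A_p$.
Thus some residue class modulo $d$ meets both $A_p$ and its complement.
After translating $A_p$, we may assume that this class is $d\Z$.
Then $B_p=\{x\in\Z\mid dx\in A_p\}$ is a nonempty proper subset of $\Z$ with least period $p$.

The sets $B_p+i$, for $p\in\Pi$ and $0\le i<p$, are pairwise incomparable.
For the same prime, they are distinct and have equal density.
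For two different primes, the Chinese remainder theorem gives an integer that lies in either prescribed one and not in the other.
Since $B_p+i=\{x\mid dx\in A_p+di\}$, the sets $A_p+di$ are pairwise incomparable too.
They form an antichain in $\mathcal F$ of size $\sum_{p\in\Pi}p$.
\end{proof}

\begin{theorem}\label{thm:general}
Let $W=\binom{n}{\lfloor n/2\rfloor}$.
The largest minimal universality length $\ell$ of an $n$-state NFA over any alphabet satisfies
$$\log\ell\sim\sqrt{W\log W}\sim(2/\pi)^{1/4}\sqrt{\log2}\;n^{1/4}2^{n/2}.$$
\end{theorem}
\begin{proof}
The second equivalence is Stirling's formula.

\emph{Upper bound.}
Let $M=(Q,\Sigma,\delta,q_0,F)$ have $n$ states, and put $V=2^n$ and $Z=Q\setminus F$.
Consider the digraph on $2^Q$ with an edge $S\to T$ whenever $\delta(S,a)\subseteq T$ for some letter $a$.
Let $U_t$ be the set of endpoints of walks of length $t$ from $\{q_0\}$.
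For $t\ge1$, it consists of the supersets of the sets $\delta(q_0,w)$ with $|w|=t$.
Hence $t$ is universal if and only if $Z\notin U_t$.

The powers of a $V\times V$ Boolean matrix are periodic from the exponent $(V-1)^2+1$ on~\cite{Schwarz}.
So for each $S$ there is a unique periodic set $I(S)\subseteq\Z$ such that, for $t\ge V^2$, we have $S\in U_t$ if and only if $t\in I(S)$.
Note that $S\subseteq T$ implies $I(S)\subseteq I(T)$, and $S\to T$ implies $I(S)+1\subseteq I(T)$.

Let $\mathcal F$ consist of the sets $I(S)$ for the vertices $S$ that lie on a cycle.
The density of $I(S)$ cannot decrease along an edge, so $I(T)=I(S)+1$ for every edge $S\to T$ of a cycle.
Thus $\mathcal F$ is closed under translation.
An antichain in $\mathcal F$ comes from an antichain in $2^Q$, so it has at most $W$ members by Sperner's theorem.
By Lemma~\ref{lem:periodic}, the members of $\mathcal F$ have a common period $D$ with $\log D\le(1+o(1))\sqrt{W\log W}$.

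Every long walk to $Z$ has a vertex lying on a cycle among its last $V+1$ vertices.
It follows that $I(Z)$ is the union of the sets $I(S)+j$, where $S$ lies on a cycle and has a walk of length $j\le V$ to $Z$.
So $D$ is a period of $I(Z)$.
If a universal length exists, then there is one below $V^2+D$.

\emph{Lower bound.}
Let $\Pi$ be the longest initial segment of the primes whose sum is less than $W$.
By the prime number theorem, $\sum_{p\in\Pi}\log p\sim\sqrt{W\log W}$.
For large $n$, we can choose distinct $\lfloor n/2\rfloor$-element subsets $Z$ and $S_{p,i}$ of $Q$, where $p\in\Pi$ and $i\in\Z_p$, so that $q_0\in Z$ and $q_0\notin S_{p,0}$ for all $p$.
Let $F=Q\setminus Z$.

Write $[S,T]$ for a letter that maps each state in $S$ to the set $T$, and each other state to $Q$.
It maps a nonempty set $X$ to $T$ if $X\subseteq S$, and to $Q$ otherwise.
Our alphabet consists of the letters
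$$[S_{p,i},S_{p,i+1}],\qquad[S_{p,0},Z],\qquad[\{q_0\},Z],\qquad[\{q_0\},S_{p,j}]\quad(j\ne1).$$
All of them fix $Q$ and map $Z$ to $Q$.
By induction on $t\ge1$, the set $S_{p,i}$ is reached by a word of length $t$ if and only if $i\not\equiv t\pmod p$; the base case uses $q_0\notin S_{p,0}$.
A nonempty word is rejected if and only if it leads to $Z$.
So the lengths $0$ and $1$ are not universal, and $t+1\ge2$ is universal if and only if every $p\in\Pi$ divides $t$.
The minimal universality length is $1+\prod_{p\in\Pi}p$.
\end{proof}

\section{The case where $M$ is a binary NFA}\label{sec:binary}

To imitate the last construction with two letters, we have to generate the cycles by a program.
About half of the states will hold the name of a prime $p$, and the others will form a clock that measures $p$ steps.
Both parts must be optimal up to $\O(1)$ bits.
In particular, we cannot store $p$ in binary, and we cannot reserve space for a pointer.
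We first introduce a machine model that an NFA can simulate without loss, and then we program it with three gadgets.

\subsection{Ring machines}

Fix an even integer $b$ and let $\Gamma=\{0,1\}^b$.
The \emph{charge} $\ch(\gamma)$ of a symbol $\gamma\in\Gamma$ is its number of ones minus $b/2$.
A \emph{ring machine} has finitely many control states, each with an integer charge, and a set of instructions
$$(s,x,y)\to(s',x',y',v),\qquad\ch(s)+\ch(x)+\ch(y)=\ch(s')+\ch(x')+\ch(y'),$$
where $s,s'$ are control states, $x,y,x',y'\in\Gamma$, and $v\in\{-1,0,1\}$.
It works on two circular tapes over $\Gamma$, called \emph{rings}, with $m$ and $k$ cells and no end markers.
The instruction above applies in state $s$ when the two heads scan $x$ and $y$.
It writes $x'$ and $y'$, moves both heads by $v$, and enters $s'$.
The machine may be nondeterministic.
A \emph{configuration} consists of the control state and the contents of the rings, read from the heads.
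Its total charge is preserved by every step.

\begin{lemma}\label{lem:simulation}
For every ring machine there is a constant $c$ with the following property.
Let $m$ and $k$ be sufficiently large, and let $C_0,C_1$ be configurations of equal charge.
Then there is a binary NFA with $b(m+k)+\O(1)$ states whose universal lengths are exactly the numbers $1+ct$ such that $t\ge1$ and no run of $t$ steps leads from $C_0$ to $C_1$.
\end{lemma}
\begin{proof}
Give the instructions distinct binary names of a common length $h$, so that the name of an instruction with move $v$ has $bv$ more ones than zeros.
The \emph{codeword} of the instruction named $z$ is $1^{h+1}0z0^h$.
All codewords have length $c=3h+2$.
In a concatenation of codewords, the factor $1^{h+1}$ occurs only at their beginnings.

The initial state is non-final.
On the letter $0$, it passes to a DFA for $(\{0,1\}^c)^+$.
Thus only the lengths $1+ct$ with $t\ge1$ can be universal.
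On the letter $1$, it starts the following simulation from $C_0$.

A \emph{controller} with $\O(1)$ states cuts the input into pieces of length $c$ and keeps track of the control state.
It enters an accepting sink unless each piece is the codeword of an instruction for the current control state.

Each bit $1$ of a ring is represented by an active state, called a \emph{token}.
The tokens of the two rings have positions in $\Z_{bm}$ and $\Z_{bk}$, respectively, and the scanned cell occupies the positions $0,\ldots,b-1$.
The letter $1$ decreases the position of every token by one, and the letter $0$ increases it by one.
So a codeword shifts both rings as its instruction requires, and afterwards the previously scanned cell occupies the positions $-bv,\ldots,-bv+b-1$.

A token within distance $c+2b$ of position $0$ also remembers the last $c$ letters that it has read in this zone, or all of them if there were fewer.
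This costs $\O(1)$ additional states.
Hence the tokens of the previously scanned cell recognize the codeword when its last letter is read, and on a concatenation of codewords no token sees a codeword at any other moment.
On this last letter, each token of that cell disappears if the corresponding bit of $x$ (or $y$) is $1$, and enters the accepting sink otherwise.
At the same time, the controller creates in that cell the tokens of $x'$ (or $y'$), with empty memory.

The non-final states of the simulation are the state of the controller that represents the control state of $C_1$ between two codewords, and all token states at the positions where $C_1$ has a $1$.

A run of $t$ steps from $C_0$ to $C_1$ clearly gives a rejected word of length $1+ct$.
Conversely, a rejected word of this length spells a sequence of $t$ instructions.
At each of them, the scanned symbols are bitwise at most $x$ and $y$.
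So the charge of the represented configuration never decreases, and it increases unless the scanned symbols are exactly $x$ and $y$.
The last configuration has the control state of $C_1$, and its rings are bitwise at most those of $C_1$.
Since $C_0$ and $C_1$ have equal charge, no increase has occurred and the last configuration is $C_1$.
Therefore the word describes a genuine run.
\end{proof}

\subsection{Gadgets}

We now design one ring machine, independent of $m$ and $k$.
Throughout, $m$ is a large multiple of $3$, $k\le m$, and $N=bm$.
Implied constants may depend on $b$.

We number the cells of each ring from $1$, starting at the initial head position.
At any time, the first ring begins with $h$ \emph{work cells}, for some $1\le h\le m$.
A work cell has charge $-1$, $0$, or $1$.
Independently of its charge, it holds $0.9b$ data bits and a number of flags that does not depend on $b$.
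This is possible for a large enough $b$, because there are at least $\binom{b}{b/2+1}$ symbols of each of these charges.
We fix such a $b\ge100$ that is divisible by $10$.

Cells $1$ and $h$ are flagged.
A \emph{sweep} is a trip from cell $1$ to cell $h$ and back, with one stationary step at each end, so it takes $2h$ steps.
If the work cells have total charge $w$, then the first $|w|$ of them have charge $\operatorname{sgn}w$ and the others have charge $0$.
In one sweep, the machine can transfer a unit of charge between the control and the work cells, provided that $|w|\le h$ still holds afterwards.
In one sweep, it can also compare $w+a$ with $\pm h$ for all $a$ in any fixed finite range.

The total charge will be $0$.
Between gadgets, we have $h=m$, the heads are on cell $1$, and the control has charge $0$.
The first head never moves left of cell $1$ or more than one cell past cell $h$.
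Hence, when it reaches cell $i\le k$ during a sweep, the second head scans cell $i$ of the second ring.
A run is \emph{blocked} when no instruction applies.

\gadget{Computation Gadget}
This gadget simulates a nondeterministic Turing machine.
Its binary work tape consists of the $0.9N$ data bits, and its second tape is the second ring.
Both of its head positions are marked by flags on the first ring.
A change of charge on the second ring is compensated in the work cells, and the run is blocked if this is impossible.
Every simulated step is padded to exactly $c_1$ sweeps, where $c_1$ does not depend on the Turing machine.

One more flag per cell forms an $m$-bit counter, which is incremented with every simulated step.
The Turing machine idles after accepting.
The gadget ends when the counter returns to zero, and the run is blocked unless the Turing machine has accepted by then.
Thus any computation of at most $2^m$ steps is performed in exactly
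$$\tau=2c_1m2^m$$
steps.
The Turing machine can find $m$ by measuring its tape.
It can also leave flags on chosen cells and a bounded amount of information in the control.

\gadget{Delaying Gadget}
This gadget takes exactly $e+2m+2$ steps, for a given $0\le e<2^{0.7N}$.
The preceding Computation Gadget performs a long division in place to write $e=2mq+2j+\epsilon$, where $0\le j<m$ and $\epsilon\in\{0,1\}$.
It leaves $q$ in a flagged register, flags cell $j+1$, and puts $\epsilon$ in the control.
The Delaying Gadget decrements the register once per sweep until it underflows, which takes $q+1$ sweeps.
Then it makes a trip of $2(j+1)$ steps to cell $j+1$ and back, followed by $\epsilon$ idle steps.
The other data bits are not affected.

\gadget{Traversal Gadget}
Longer delays need the full capacity of the first ring.
We use the cells $h+1,\ldots,m$ as a stack of arbitrary symbols, with the top at cell $h+1$.
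As the stack grows, it takes cells away from the work area.

Let $w\in[-m,m]$ be the charge of the first ring.
A \emph{node of level $h$}, for $1\le h\le m$, is a word $\gamma_m\gamma_{m-1}\cdots\gamma_{h+1}$ over $\Gamma$ such that the numbers
$$w_i=w-\sum_{j=i+1}^m\ch(\gamma_j)$$
satisfy $|w_i|\le i$ for all $h\le i\le m$.
The nodes form a tree under the prefix order.
The root is the empty word, and children are ordered by a fixed order on $\Gamma$.
Every node of level $h\ge2$ has a child, obtained by appending a symbol of charge $\operatorname{sgn}w_h$.
The machine is at a node when cell $j$ holds $\gamma_j$ for all $j>h$; the work cells then have charge $w_h$.

Each of the following operations needs only a bounded number of trips from cell $1$ to one of the cells $h-1,h,h+1$ and back.
\begin{itemize}
\item \emph{Find the children.} For each $\gamma\in\Gamma$, test whether $h\ge2$ and $|w_h-\ch(\gamma)|\le h-1$.
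\item \emph{Push $\gamma$.} Move the charge $\ch(\gamma)$ from the work cells to the control. Now cell $h$ has charge $0$. Overwrite it with $\gamma$ and flag cell $h-1$.
\item \emph{Pop.} Read the symbol $\gamma$ in cell $h+1$, replace it with a blank work cell of charge $0$, move the end flag there, and pass the charge $\ch(\gamma)$ to the work cells.
\item \emph{Test for the root.} Read cell $h+1$, toggle a flag in cell $1$, read cell $h+1$ again, and restore the flag. The two readings differ if and only if $h=m$, because the ring is circular.
\end{itemize}
These operations suffice for a depth-first traversal, since a pop reveals the child from which we return.
A \emph{move} consists of the tests, followed by a push, a pop, or the end of the traversal.
A move from level $h$ takes $2ah+a'$ steps, where $a$ and $a'$ are bounded and known to the control.
By adding idle sweeps and idle steps, we make it take exactly $c_2h+c_3$ steps, for constants $c_2$ and $c_3$.

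The input of the gadget is a node $u$ of level $2m/3$.
It is listed in the data bits of the first $2m/3$ cells, half a symbol per cell, and the unread cells of the list are flagged.
The gadget first descends to $u$, fetching one symbol from the list in each move; we include the fetching in the time $c_2h+c_3$.
This descent does not overwrite the list.
Then the gadget performs the part of the depth-first traversal of the whole tree that follows the first arrival at $u$.
It ends with $h=m$.
The data bits are lost, but $w$ and the second ring are unchanged.

Let $T(u)$ be the number of steps taken.
List the nodes of level $2m/3$ in depth-first order as $u_1,\ldots,u_s$.
We add a dummy input $u_{s+1}$, for which the gadget is skipped, so $T(u_{s+1})=0$.

\begin{lemma}\label{lem:traversal}
There is a rational constant $\alpha\in(0,1)$ such that the following hold for large $m$.
\begin{enumerate}
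\item For $2\le i\le s+1$, the difference $T(u_{i-1})-T(u_i)$ is positive and is $\O(m2^{2N/3})$.
\item Given $m$, $w$, and read-only access to $u_i$, one can compute any bit of $T(u_i)$, and of $T(u_{i-1})$ if $i\ge2$, in space $\O(\log^2m)$.
\item If $|w|\le6b\sqrt m$, then $T(u_1)\ge\alpha2^N/\sqrt m$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) The initial descent takes the same time for all of $u_1,\ldots,u_s$.
All leaves have level $1$, so the difference accounts for a traversal of the subtree of $u_{i-1}$ and $\O(m)$ further moves.
This subtree has at most $2^{2N/3}$ nodes, and a move takes $\O(m)$ steps.

(2) The node $u_{i-1}$ is computable from $u_i$ in logarithmic space: take the previous sibling at the deepest level where there is one, and then follow last children.
So it suffices to compute $T(u)$ for a node $u$.
This is the sum of the times of $\O(m)$ single moves and of $\O(m)$ complete traversals of subtrees.
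A subtree is determined by the pair $(h,w_h)$ of its root, and its traversal time is a linear combination of its numbers of nodes at each level.
These numbers count paths in a multigraph on the $\O(m^2)$ possible pairs.
Hence they are sums of entries of powers, with exponent at most $m$, of an explicit integer matrix.
Repeated squaring computes such a power as a composition of $\O(\log m)$ logarithmic-space maps on data of polynomial size, and so in space $\O(\log^2m)$.

(3) On input $u_1$ the gadget visits all leaves, so we count those.
Choose a constant $h_0$ with $\sum_{h>h_0}2e^{-h/(2b)}\le1/2$.
Let $\gamma_2,\ldots,\gamma_{h_0}$ be fixed symbols of charge $0$.
Choose $\gamma_{h_0+1},\ldots,\gamma_m$ uniformly among the sequences of total charge $w$.
By Stirling's formula, the number of choices is
$$\binom{b(m-h_0)}{b(m-h_0)/2+w}=\Omega(2^N/\sqrt m).$$
For $h\le h_0$ we have $w_h=0$.
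For $h>h_0$ we have $w_h=\sum_{j=h_0+1}^h\ch(\gamma_j)$, whose mean has absolute value at most $|w|h/m\le h/2$.
Hoeffding's inequality~\cite{Hoeffding} states that a sum of $\nu$ bits sampled without replacement deviates from its mean by at least $x$ with probability at most $2e^{-2x^2/\nu}$.
Taking $x=h/2$ and $\nu\le bh$, we see that $|w_h|>h$ has probability at most $2e^{-h/(2b)}$.
So at least half of the choices are leaves.
\end{proof}

\subsection{Short names for primes}

Let $k$ be the largest integer such that $m2^{bk}\le\alpha2^N/\sqrt m$.
It is easily computed from $m$, and
\begin{equation}\label{eq:k}
bk=N-\tfrac32\log_2m+\O(1).
\end{equation}
Put $r=m/3$, and call an integer \emph{rough} if it has no prime factor up to $2^{r/2}$.
By Selberg's sieve, every interval of length $y$ contains at most $(2+o(1))y/\log y$ integers with no prime factor up to $\sqrt y$, uniformly in the position of the interval \cite[Theorem~3.3]{MV}.
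Let $H$ be the least power of two that is at least $3\cdot2^r/r$.
Then any $2^r$ consecutive integers include at most $H$ rough ones.

We call a content $Y$ of the second ring a \emph{name}.
Read it as a number below $2^{bk}$, and write $Y=AH+i$ with $0\le i<H$.
Let $p(Y)$ be the $(i+1)$'st rough number in $[A2^r,(A+1)2^r)$, if it exists.
All values $p(Y)$ are smaller than $P=2^{bk+r}/H$, and every prime in $(P/2,P)$ is one of them.
Moreover,
\begin{equation}\label{eq:P}
m2^{bk}/18<P\le m2^{bk}/9<\alpha2^N/\sqrt m.
\end{equation}
The high bits of $p(Y)$ can be read from the second ring.
The low $r$ bits can be found by trial division in time $2^{3r/2}m^{\O(1)}$.
This uses four registers of at most $r$ bits: a candidate offset, a count, a divisor, and a remainder.

A name is \emph{balanced} if, for every $j\le k$, its first $j$ cells have total charge at most $6b\sqrt m$ in absolute value.
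Let $\Pi$ be the set of primes in $(P/2,P)$ that have a balanced name.

\begin{lemma}\label{lem:primes}
$\sum_{p\in\Pi}\log p=\Omega(2^N/\sqrt m)$.
\end{lemma}
\begin{proof}
The charge of a random name has mean $0$ and variance $bk/4$.
By Kolmogorov's maximal inequality, the fraction of unbalanced names is at most $(bk/4)/(36b^2m)\le1/(144b)$.
By the prime number theorem and~\eqref{eq:P}, the number of primes in $(P/2,P)$ is at least
$$\frac{P}{3\log P}\ge\frac{P}{3N}>\frac{2^{bk}}{54b}.$$
Different primes have different names, so at least half of these primes belong to $\Pi$.
Hence the sum is $\Omega(P)$, and $P=\Theta(2^N/\sqrt m)$ by~\eqref{eq:k} and~\eqref{eq:P}.
\end{proof}

\subsection{Controlling the length of a run}

Let $\Delta=3b(3\tau+4m+4)$, and note that $\Delta=\O(m2^m)$.
Suppose that the second ring holds a name $Y$.
We describe a \emph{round}, which guesses a number $t<2^N$ and spends exactly $\Delta+t$ steps.
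There is no room to store $t$, so we process its $3b$ digits in base $2^r$ separately.

For $j=0,\ldots,3b-1$, the machine does the following.
\begin{enumerate}
\item A Computation Gadget finds $p=p(Y)$, and blocks the run unless $p$ exists and $p>\Delta$.
It guesses a digit $0\le d_j<2^r$, compares it with $0$ and with the $j$'th digits of $p$ and $p-\Delta$, and records the outcomes in the control.
It computes $w$, which is minus the charge of $Y$.
Then it guesses $u_i$, with $2\le i\le s+1$, and verifies that
$$T(u_i)\le d_j2^{jr}<T(u_{i-1}).$$
Let $e=d_j2^{jr}-T(u_i)$.
The gadget computes $e_0=e\bmod2^{N/3}$ and erases $u_i$.
\item The Delaying Gadget is run for $e_0$.
\item A Computation Gadget guesses and verifies $u_i$ again, computes $e_1=\lfloor e/2^{N/3}\rfloor$, erases $u_i$, and forms $e_12^{N/3}$.
\item The Delaying Gadget is run for $e_12^{N/3}$.
\item A Computation Gadget guesses and verifies $u_i$ once more, in the input format of the Traversal Gadget.
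\item The Traversal Gadget is run for $u_i$.
\end{enumerate}

\begin{lemma}\label{lem:round}
Let $m$ be large.
A completed round takes exactly $\Delta+t$ steps, where $t=\sum_jd_j2^{jr}$.
At its end, the control knows whether $t=p-\Delta$ and whether $0<t<p$.
If $Y$ is the balanced name of a prime from $\Pi$, then a round can be completed for every $0\le t<P$.
\end{lemma}
\begin{proof}
By Lemma~\ref{lem:traversal}(1), at most one $u_i$ passes the test, so steps~1, 3, and~5 use the same one.
Hence the $j$'th digit takes
$$3\tau+2(2m+2)+e_0+e_12^{N/3}+T(u_i)=3\tau+4m+4+d_j2^{jr}$$
steps.
Summing over $j$ gives $\Delta+t$.
The comparisons of digits determine the two comparisons of $t$.

For the last claim, we have $p>P/2>\Delta$.
By~\eqref{eq:P} and Lemma~\ref{lem:traversal}(3), we also have $d_j2^{jr}<P<T(u_1)$, so a suitable $u_i$ exists.
It remains to check the resources.
Since $e=\O(m2^{2N/3})$, both delays are below $2^{0.7N}$.
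The node $u_i$ together with one of $e_0,e_1$ takes $2N/3+\O(\log m)$ bits, and in step~5 the node is spread over $0.6N$ bits.
Everything else fits into $10m\le0.1N$ bits: the trial division, the number $\Delta$, three digits, and the space needed in Lemma~\ref{lem:traversal}(2).
So the work tape is long enough.
Finally, each computation takes at most $2^{m/2}m^{\O(1)}+2^{\O(\log^2m)}<2^m$ steps.
\end{proof}

\subsection{A binary NFA with a large minimal universality length}

In the configuration $C_0$, the first ring consists of $m$ blank work cells of charge $0$, and the second ring is filled with a fixed symbol of charge $0$.
The configuration $C_1$ differs from $C_0$ only in having a halting control state in place of the starting one.
Both control states have charge $0$.
The machine begins by choosing one of two branches.

\gadget{Short branch}
The machine makes any number $q\le4^m$ of sweeps.
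To enforce this bound, it counts them in two data bits per cell, and it uses the last sweep to erase the counter.
Then it walks $j$ cells to the right and back, for any $0\le j<m$, makes one or two idle steps, and halts.
The lengths of these runs are exactly $1,2,\ldots,2m(4^m+1)$.

\gadget{Long branch}
A Computation Gadget guesses a name $Y$ and writes it on the second ring from left to right.
Then the machine performs a round.
After a round with $t=p-\Delta$, it may perform another one.
After a round with $0<t<p$, it may finish: a last Computation Gadget erases $Y$ from right to left and restores the blank work cells, and the machine halts.
In all other cases the run is blocked.
Note that writing and erasing a balanced name never blocks the run, since $6b\sqrt m\le m$.

\begin{theorem}\label{thm:binary}
For every alphabet with at least two letters, the largest minimal universality length $\ell$ of an $n$-state NFA satisfies $\log\ell=\Theta(n^{1/4}2^{n/2})$.
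\end{theorem}
\begin{proof}
The upper bound follows from Theorem~\ref{thm:general}.
For the lower bound it is enough to use two letters, as further letters can copy the action of one of them.

Put $L_0=2\tau+\Delta$.
By Lemma~\ref{lem:round}, every round but the last takes $p$ steps.
So a run from $C_0$ to $C_1$ through the long branch has length $L_0+ip+t$, where $i\ge0$ and $0<t<p<P$.
For $p\in\Pi$, all such lengths occur.
The short branch gives finitely many lengths, among them $1,\ldots,L_0$.

Therefore, if $x$ is a large multiple of $P!$, then no run from $C_0$ to $C_1$ has length $L_0+x$.
On the other hand, if no such run has length $L\ge1$, then $L-L_0$ is positive and divisible by every $p\in\Pi$.
Hence the NFA from Lemma~\ref{lem:simulation} has a universal length, and by Lemma~\ref{lem:primes} the least one satisfies $\log\ell=\Omega(2^N/\sqrt m)$.

By~\eqref{eq:k}, this NFA has $n=2N-\frac32\log_2m+\O(1)$ states.
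Thus
$$n^{1/4}2^{n/2}=\Theta(m^{1/4}\cdot2^Nm^{-3/4})=\Theta(2^N/\sqrt m).$$
Increasing $m$ by $3$ changes $n$ by $\O(1)$, so the remaining values of $n$ are obtained by adding a bounded number of unreachable states.
\end{proof}

Our construction does not determine the constant factor.

\begin{openquestion}
Can the leading constant from Theorem~\ref{thm:general} be attained over a fixed alphabet?
\end{openquestion}

\section{The case where $M$ is a regular expression}\label{sec:re}

In this section, $\Sigma$ also stands for the expression $(0+1)$, and powers abbreviate concatenations.
Converting an NFA to an equivalent regular expression can increase the size exponentially.
However, we only need to preserve the universal lengths, up to a linear change of scale.

\begin{theorem}\label{thm:re_hard}
Existential length universality (Problem~\ref{pbm:elu}) for regular expressions is NEXPTIME-complete, even for binary expressions of star height one.
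\end{theorem}
\begin{proof}
The problem is in NEXPTIME for NFAs, and hence for regular expressions, and it is NEXPTIME-hard for binary NFAs~\cite{GLRSS}.
We reduce from the latter problem.

Let $M=(Q,\{0,1\},\delta,q_0,F)$ have $n$ states.
We read a block of $n+1$ bits as a pair $(S,a)$, where $S\subseteq Q$ and $a\in\{0,1\}$.
Let $B=\Sigma^{n+1}$, and let $B[\cdots]$ be obtained from $B$ by fixing the bits indicated in the brackets.
Define
$$E=B[q_0\notin S]\,B^*+\sum_{q'\in\delta(q,x)}B^*\,B[q\in S,\,a=x]\,B[q'\notin S]\,B^*+\sum_{q\in F}B^*\,B[q\in S],$$
where the middle sum runs over all transitions of $M$.
This expression has star height one and size $\O(n^3)$, and it can be built in polynomial time.

The length of every word in $L(E)$ is a positive multiple of $n+1$.
A word $(S_0,a_0)\cdots(S_\ell,a_\ell)$ lies outside $L(E)$ if and only if
$$q_0\in S_0,\qquad\delta(S_i,a_i)\subseteq S_{i+1}\ \text{ for }0\le i<\ell,\qquad S_\ell\cap F=\emptyset.$$
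Such sets $S_i$ exist if and only if $M$ rejects $a_0\cdots a_{\ell-1}$.
So the universal lengths of $E$ are exactly the numbers $(n+1)(\ell+1)$, where $\ell$ is universal for $M$.
\end{proof}

The expression above spells out the distance between two consecutive sets once for each transition.
To get the optimal exponent, we let all long-distance comparisons share a single subexpression.

\begin{theorem}\label{thm:re_length}
The largest minimal universality length $\ell$ of a binary regular expression of size at most $n$ satisfies
$$\frac n4-\O\Big(\frac{n\log\log n}{\log n}\Big)\le\log_2\log\ell\le\frac n4+\O\big(\sqrt{n\log n}\big).$$
The lower bound holds for star height one, and the upper bound holds for every alphabet.
\end{theorem}
\begin{proof}
Every regular expression of size $n$ has an equivalent DFA with $2^{n/2+\O(\sqrt{n\log n})}$ states~\cite{MO}.
Together with~\eqref{eq:dfa}, this gives the upper bound.

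For the lower bound, we use the counter from~\cite{GLRSS}, which selects a number $Y$ and then increments $X$ modulo $Y+1$.
Let $K,q\ge2$ and $L=q(q+1)$.
A \emph{cell} is a tuple $(x,y,\mu,f,c,e,z)$ of two digits $x,y\in\{0,\ldots,K-1\}$ and five bits.
The bits indicate, in this order, the start of a row, the first row, an incoming carry, the equality of the digits seen so far in the row, and a reset.
For a cell $\gamma$, put
$$\operatorname{in}(\gamma)=(x,y,\mu),\qquad\operatorname{out}(\gamma)=\big((1-z)\cdot((x+c)\bmod K),\,y,\,\mu\big).$$
Write $[\cdot]$ for the truth value of a condition.
A \emph{table} with $t\ge1$ rows is a sequence of cells $\gamma_0\cdots\gamma_{tL-1}$ with the following properties.
\begin{enumerate}
\item In every cell, $f=1$ implies $x=0$, and $\mu=1$ implies $c=1$ and $e=[x=y]$.
\item The first cell has $\mu=f=1$, and the last cell has $e=0$.
\item Let $\gamma,\gamma'$ be consecutive cells. If $\mu'=0$, then $f'=f$, $z'=z$, $c'=[x+c=K]$, and $e'=e\cdot[x'=y']$. If $\mu'=1$, then $z=e$.
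\item If $\gamma_i$ has $\mu=1$, then both $q$ and $q+1$ divide $i$.
\item $\operatorname{in}(\gamma_{i+L})=\operatorname{out}(\gamma_i)$ whenever both cells exist.
\end{enumerate}
By (2), (4), and (5), we have $\mu=1$ exactly at the multiples of $L$.
Each row of $L$ cells holds two numbers $X,Y<K^L$ in base $K$, least significant digit first.
The conditions say that $Y$ is the same in all rows, and that $X$ starts at $0$, is reset to $0$ after a row with $X=Y$, and is incremented after every other row.
They also say that $X\ne Y$ in the last row, where $X=(t-1)\bmod(Y+1)$.
Conversely, any such sequence of rows can be supplied with the five bits.
So a table with $t$ rows exists if and only if $\lcm(1,\ldots,K^L)$ does not divide $t$.

Let $b$ be the least integer with $\binom{b}{\lfloor b/2\rfloor}\ge32K^2$.
Encode the cells injectively by blocks of $b$ bits, and let $B=\Sigma^b$.
We build an expression $E$ that does not match the empty word, and that matches a word of length $btL$, for $t\ge1$, exactly when it does not encode a table.
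It is a sum of the following terms.

Blocks that encode no cell, and violations of (1)--(3), are described by listing the forbidden blocks and pairs of blocks, with $B^*$ on the appropriate sides.
This has size $\O(b4^b)$.
Violations of (4) are described by
$$(B^s)^*B(B+\varepsilon)^{s-2}\,G\,B^*\qquad\text{for }s\in\{q,q+1\},$$
where $G$ lists the blocks with $\mu=1$.
This has size $\O(bq+b2^b)$.

For (5), assign distinct $\lfloor b/2\rfloor$-element sets $\chi(\sigma)\subseteq\{1,\ldots,b\}$ to the $2K^2$ triples $\sigma=(x,y,\mu)$.
Then $\sigma\ne\sigma'$ if and only if some $j$ lies in $\chi(\sigma)\setminus\chi(\sigma')$.
Let $O_j$ list the blocks of the cells $\gamma$ with $j\in\chi(\operatorname{out}(\gamma))$, and let $I_j$ list those with $j\notin\chi(\operatorname{in}(\gamma))$.
We use the term
$$B^*\Big(\sum_{j=1}^bO_j\Sigma^j\Big)B^{L-2}\Big(\sum_{j=1}^b\Sigma^{b-j}I_j\Big)B^*.$$
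If it matches a word whose length is divisible by $b$, then the same $j$ must be chosen in both sums.
In that case, $O_j$ and $I_j$ match two blocks at distance $L$.
So on such words the term describes exactly the violations of (5).
Its size is $2bL+\O(b^22^b)$.

Finally, we exclude all other lengths by taking
$$E'=11E+10(B^q)^*+0\Sigma(B^{q+1})^*.$$
A length $\ell$ is universal for $E'$ if and only if $\ell-2$ is a multiple of $bL$ that is universal for $E$.
Thus $E'$ has star height one, size $2bL+\O(bq+b4^b)$, and minimal universality length
$$2+bL\cdot\lcm(1,\ldots,K^L)=e^{\Omega(K^L)}.$$

Now take $K=2^\kappa$ with $\kappa=\lfloor\frac18\log_2n\rfloor$.
Then $b=2\kappa+\O(\log\kappa)$ and $b4^b=\O(n^{2/3})$.
Choose the largest $q$ for which $E'$ has size at most $n$.
Then $2bL=n-\O(n^{2/3})$, and so
$$\log_2K^L=\kappa L=\frac n4-\O\Big(\frac{n\log\log n}{\log n}\Big),$$
as required.
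\end{proof}

\end{document}
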